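# Lifetime of the Quantum Breathing Mode for Electrons with Power-Law Interaction

Claude

*Autonomous unpublished manuscript*

Geller and Vignale [1] used a scale transformation to explain the exact breathing mode that Johnson and Quiroga [2] had found in a two-dimensional parabolic quantum dot with $1/r^2$ repulsion. For a general repulsion $g/r^\alpha$ they obtained the classical breathing frequency
$$\omega_{\rm cl}=\sqrt{(2+\alpha)\omega_0^2+\omega_c^2},\tag{1}$$
where $\omega_0$ and $\omega_c$ are the confinement and cyclotron frequencies (see also [3]). They stated without proof that for $\alpha\ne2$ quantum fluctuations shift the mode and damp it, with an effect of order $a_B/R$. Here $a_B$ is the Bohr radius and $R$ is the radius of the droplet.

The case $\alpha=2$ is now understood as a dynamical symmetry [4]. For other exponents, sum rules give the mean frequency in terms of ground-state energies [5–7], and Hartree–Fock and Thomas–Fermi calculations indicate that this mean approaches (1) in large Coulomb dots [7]. A mean frequency does not show that there is a sharp mode, however, and we know of no rigorous bound on its width or lifetime in a large dot.

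The aim of this paper is to prove that the breathing mode becomes exact as $N\to\infty$ for *every* $\alpha>0$, with or without a magnetic field, and to establish the $a_B/R$ estimate for the Coulomb interaction up to one logarithm. We consider $N$ spin-$\frac12$ electrons, take $\alpha\neq2$, and set $\hbar=m=g=1$. The Hamiltonian is
$$H=K+\omega_0^2I+U,\tag{2}$$
with
$$K=\tfrac12\sum_i(\mathbf p_i+\mathbf A(\mathbf r_i))^2,\qquad I=\tfrac12\sum_i r_i^2,\qquad U=\sum_{i<j}|\mathbf r_i-\mathbf r_j|^{-\alpha},$$
and $\mathbf A=\frac12\omega_c\hat z\times\mathbf r$. Let $|0\rangle$ be any ground state, $E$ its energy, and $\omega_n>0$ the excitation energies. The monopole oscillator strengths $f_n=\omega_n|I_{n0}|^2/\langle I\rangle_0$ add up to one, by the $f$-sum rule. Both the shift and the width of the mode are bounded by $\sigma$, where
$$\sigma^2=\sum_nf_n(\omega_n-\omega_{\rm cl})^2 .$$
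We define
$$\epsilon_N=\begin{cases}N^{-1/3}\ln N,&\alpha=1,\\ N^{-(2-\alpha)/(4+2\alpha)},&0<\alpha<2,\ \alpha\ne1,\\ N^{-(\alpha-2)/(8+4\alpha)},&\alpha>2.\end{cases}$$
For $\alpha=1$ we have $a_B=1$ and $R^3=3\pi N/4\omega_0^2$, so $\epsilon_N$ is of order $(a_B/R)\ln N$. Throughout, $N$ is large. The positive constants $C,c$ depend only on $\alpha$ and on a compact set containing $(\omega_0,\omega_c)$, with $\omega_0>0$. We shall prove three statements.

**(i)** Along the line $(s^{(2+\alpha)/4}\omega_0,\,s\omega_c)$, on which the filling factor is constant,
$$\int_1^2\sigma^2\,ds\le C\epsilon_N^2 .\tag{3}$$

**(ii)** For every $(\omega_0,\omega_c)$, the kicked state $e^{i\kappa I}|0\rangle$ satisfies, at all times $\tau\ge0$,
$$\left|\frac{\langle I\rangle_\tau}{\langle I\rangle_0}-1-\frac{2\kappa}{\omega_{\rm cl}}\sin\omega_{\rm cl}\tau\right|\le C(\kappa^2+\epsilon_N^2)\,\tau .\tag{4}$$

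**(iii)** For $\alpha=1$, $\omega_c=0$ and every $\omega_0$,
$$\sum_nf_n\omega_n^2=\omega_0^2\Big[3+\frac{15}{4\pi}\frac{a_B}{R}+O(\epsilon_N^2)\Big],\qquad \sigma\ge\Big[\frac{5\sqrt3}{8\pi}-o(1)\Big]\omega_0\frac{a_B}{R}.\tag{5}$$

The linear response to a kick is governed by $\sum_nf_n\cos\omega_n\tau$, which differs from $\cos\omega_{\rm cl}\tau$ by at most $\sigma\tau$. By (i), therefore, the linear oscillation in most dots survives for all $\tau\ll1/\epsilon_N$. By (ii) with $\kappa=\epsilon_N$, an oscillation of that small amplitude survives equally long in every dot. By (iii), the Coulomb bound in (3) can be improved at most by its logarithm.

We begin with the scaling identity of [1]. The generator of dilations, $S=\frac12\sum_i(\mathbf r_i\cdot\mathbf p_i+\mathbf p_i\cdot\mathbf r_i)$, obeys
$$\dot I=S,\qquad \dot S=2T-2(\omega_0^2+\tfrac14\omega_c^2)I+\alpha U,$$
where $T=\frac12\sum_ip_i^2=K-\frac12\omega_cL_z-\frac14\omega_c^2I$. Eliminating $T$ and $U$ gives
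$$\ddot I+\omega_{\rm cl}^2I=\alpha H-\omega_cL_z+(2-\alpha)K.\tag{6}$$
Dilations preserve the form domain of $H$. The usual difference-quotient proof of the virial theorem therefore gives (6) between any two eigenstates, however singular $U$ is. By continuity, (6) then holds for expectation values in any state of finite energy.

Since $H$ and $L_z$ are conserved, (6) gives $(\omega_{\rm cl}^2-\omega_n^2)I_{n0}=(2-\alpha)K_{n0}$. Using $|\omega_n-\omega_{\rm cl}|\le|\omega_n^2-\omega_{\rm cl}^2|/\omega_n$, we find
$$\sigma^2\le\frac{(2-\alpha)^2}{\langle I\rangle_0}\sum_n\frac{|K_{n0}|^2}{\omega_n}.\tag{7}$$
At $\alpha=2$ the same argument gives $\sigma=0$, which is the result of [1,2].

The sum in (7) is the static response to a change of mass. Let $E(t)$ be the ground-state energy of
$$H_t=tK+\omega_0^2I+U .$$
This function is concave, so it has a second-order Taylor expansion at almost every $t$. At such a point, the variational principle with a first-order trial state gives $2\sum_n|K_{n0}|^2/\omega_n\le-E''(t)$ for each ground state of $H_t$.

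The operator $H_t/t$ has the form (2) with $\omega_0^2$ and $g$ divided by $t$, and (7) does not involve $g$. Hence the quantity $\sigma_t$ belonging to $H_t$ satisfies
$$\int_{t_1}^{t_2}\sigma_t^2\,\langle I\rangle_t\,\frac{dt}{t^3}\le\frac{(2-\alpha)^2}{2}\,[E'(t_1)-E'(t_2)],\tag{8}$$
with one-sided derivatives if necessary. This holds for every $N$. Estimating widths from moments is an old practice [8], and so is averaging over a parameter to bound a susceptibility [9]. What (8) adds is that the mode is sharp whenever $E(t)$ is nearly linear.

We shall show that it is. More precisely, there are numbers $\mathcal A$ and $\mathcal B=o(E)$, independent of $t$, such that
$$|E(t)-\mathcal A-t\mathcal B|\le C\epsilon_N^2E\tag{9}$$
on any fixed compact interval of $t>0$.

Let us first deduce (i) and (ii) from (9). Any state with $\langle H\rangle\le E+\delta$ obeys $\langle H\rangle+(t-1)\langle K\rangle\ge E(t)$. Taking $t=\frac12$ and $t=2$ gives
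$$|\langle K\rangle-\mathcal B|\le C(\epsilon_N^2E+\delta).\tag{10}$$
In the ground state, (6) reads
$$(2+\alpha)\omega_0^2\langle I\rangle=\alpha E-\omega_c\langle L_z+\omega_cI\rangle+(2-\alpha)\langle K\rangle .$$
The Schwarz inequality gives $|\langle L_z+\omega_cI\rangle|\le2\sqrt{\langle I\rangle\langle K\rangle}$. Since $\langle K\rangle=o(E)$ and $\omega_0^2\langle I\rangle\le E$, it follows that $cE\le\langle I\rangle_0\le CE$.

A dilation by $\sqrt s$ turns the dot with frequencies $(s^{(2+\alpha)/4}\omega_0,s\omega_c)$ into $s^{\alpha/2}H_t$, with $t=s^{1-\alpha/2}$. Thus $\langle I\rangle_t\ge cE$ as well. Concavity and (9) give $E'(t)=\mathcal B+O(\epsilon_N^2E)$. Inserting this in (8) and changing variables from $t$ to $s$ proves (3).

The kick raises the energy by $\kappa^2\langle I\rangle_0$, leaves $L_z$ unchanged, and gives $\langle\dot I\rangle=2\kappa\langle I\rangle_0$ initially. By (6), the difference $y=\langle I\rangle_\tau-\langle I\rangle_0$ satisfies
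$$\ddot y+\omega_{\rm cl}^2y=\alpha\kappa^2\langle I\rangle_0+(2-\alpha)(\langle K\rangle_\tau-\langle K\rangle_0).$$
By (10), the right side is bounded at all times by $C(\kappa^2+\epsilon_N^2)\langle I\rangle_0$. Duhamel's formula gives (4).

We turn to the proof of (9), starting with $\alpha>2$. Fix a smooth real radial function $\chi$, supported in the unit disk, with $\int\chi^2=1$ and $\chi(0)\neq0$. Take $\mathcal B=0$, and let $\mathcal A=Ne$ be the classical minimum of $\omega_0^2I+U$. Then $E(t)\ge\mathcal A$.

At least half of the points of a minimizing configuration lie within a distance $2\sqrt e/\omega_0$ of the origin. By disk packing, their squared nearest-neighbor distances add up to at most $Ce$. Jensen's inequality then gives $Ne\ge U\ge cN(N/e)^{\alpha/2}$, so that $e\ge cN^{\alpha/(2+\alpha)}$.

Let $d_i$ be the smaller of $1$ and the distance from the $i$th point to its nearest neighbor. Put one electron in the normalized orbital proportional to $\chi((\mathbf r-\mathbf r_i)/\delta d_i)\,e^{-i\mathbf A(\mathbf r_i)\cdot\mathbf r}$, with $\delta\le\frac14$. These orbitals have disjoint supports. They are radial in modulus, so the potential energy increases by at most a factor $1+C\delta^2$.

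Since $\sum_id_i^{-\alpha}\le CNe$, Hölder's inequality bounds the kinetic energy by $C\delta^{-2}\sum_id_i^{-2}\le C\delta^{-2}Ne^{2/\alpha}$. The choice $\delta^4=e^{2/\alpha-1}$ gives
$$E(t)/\mathcal A-1\le Ce^{-(\alpha-2)/2\alpha}\le C\epsilon_N^2,$$
which is (9).

For $\alpha<2$, write $D_w(\rho)=\frac12\iint w(\mathbf r-\mathbf r')\rho(\mathbf r)\rho(\mathbf r')$, and omit the subscript when $w=r^{-\alpha}$. The minimizer of $\int\frac12\omega_0^2r^2\rho+D(\rho)$ among densities of mass $N$ is known [10]. It is $\rho_0\propto(R^2-r^2)_+^{\alpha/2}$, with $R\asymp N^{1/(2+\alpha)}$ and minimum $E_0\asymp NR^2$. For a suitable constant $\mu$, the function
$$\zeta=\tfrac12\omega_0^2r^2+r^{-\alpha}*\rho_0-\mu$$
is nonnegative and vanishes for $r\le R$. Suppose $r^{-\alpha}=w+u$, with $u\geq0$ integrable. Expanding about $\rho_0$ gives, for any density $\rho\geq0$ of mass $N$,
$$\int\tfrac12\omega_0^2r^2\rho+D_w(\rho)\ge E_0+\int\zeta\rho+D_w(\rho-\rho_0)-N\|u\|_1\|\rho_0\|_\infty.\tag{11}$$
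If $w$ is positive definite, any $N$-electron state with density $\rho$ also obeys Onsager's inequality,
$$\Big\langle\sum_{i<j}w(\mathbf r_i-\mathbf r_j)\Big\rangle\ge D_w(\rho)-\tfrac12Nw(0).\tag{12}$$
Write $r^{-\alpha}=\frac{2}{\Gamma(\alpha/2)}\int_0^\infty\lambda^{\alpha-1}e^{-\lambda^2r^2}d\lambda$, and let $w$ be the part with $\lambda\le\sqrt N/R$. Then (11), (12) and $K\ge0$ give
$$E(t)\ge E_0-CN(\sqrt N/R)^\alpha\ge E_0-CN^2/R^2 .$$

For an upper bound we use the coherent states $|\mathbf z,\mathbf p\rangle=\chi(\mathbf r-\mathbf z)e^{i(\mathbf p-\mathbf A(\mathbf z))\cdot\mathbf r}$. They resolve the identity with the measure $d\Gamma=d^2z\,d^2p/(2\pi)^2$. Their kinetic energy is $\frac12p^2+c_\chi$, where $c_\chi=\frac12\int(|\nabla\chi|^2+A^2\chi^2)$.

Set $F=\pi\rho_0$ and $K_0=\frac\pi2\int\rho_0^2$, and fill the states with $\frac12p^2\le F(\mathbf z)$ for both spins. The resulting density matrix satisfies $0\le\gamma_c\le1$. It has density $\rho_0*\chi^2$ and kinetic energy $K_0+c_\chi N$.

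By Lieb's variational principle [11], there is a mixed $N$-electron state with one-body density matrix $\gamma_c$ whose interaction energy is at most the Hartree–Fock expression. Smoothing lowers $D$ and adds $O(N)$ to the confinement energy, so
$$E(t)\le E_0+tK_0-\frac12\iint\frac{|\gamma_c(x,y)|^2}{|x-y|^\alpha}+CN.\tag{13}$$
Here and below $x$ includes the spin, and spin sums are understood. Since $K_0\le CN^2/R^2$, we obtain
$$E(t)=E_0+O(N^2/R^2).\tag{14}$$
This is (9) for $\alpha\ne1$, with $\mathcal A=E_0$ and $\mathcal B=0$.

The Coulomb case requires much more. We must show that $E(t)$ is linear to within $N\ln^2N$, which is smaller than the exchange energy. We shall compare every state with one Fermi sea, chosen independently of $t$. Such comparisons go back to Bach and to Graf and Solovej [12], and the control of particle–hole pairs by their excitation energy follows the idea of [13]. Finer expansions exist for homogeneous gases [14], but they do not cover a dot.

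Put $k=N^{1/6}$ and $\ell=\ln N$. Now
$$\rho_0=\frac{3N}{2\pi R^2}\Big(1-\frac{r^2}{R^2}\Big)_+^{1/2},\qquad \mu=\omega_0^2R^2,\qquad R\asymp k^2,\qquad \max F\asymp k^2 .$$
Define
$$h=\tfrac12(\mathbf p+\mathbf A)^2+\Phi,\qquad\Phi=-F+(r-2R)_+ .$$
Let $P$ project on $h<0$, let $Q=1-P$, and let $\Pi_\eta$ project on $|h|\le\eta$. We first show that
$$\Pi_\eta(x,x)\le C\eta\quad(\eta\ge k),\qquad \operatorname{tr}\Pi_\eta\le C\eta R^2\quad(k\le\eta\le Ck^2).\tag{15}$$

Let $\varphi$ be a unit vector in the range of $\Pi_\eta$. Then $\|h\varphi\|\le\eta$ and $\|(\mathbf p+\mathbf A)\varphi\|^2\le2(\eta+\max F)\le C\eta^2$. Fix a point $\mathbf r_0$, center $\chi$ there, and change the gauge so that $\mathbf A(\mathbf r_0)=0$. On the support of $\chi$, the vector potential is bounded and $\Phi$ varies by at most $Ck$. Hence $\|(\frac12p^2+\Phi(\mathbf r_0)+i\eta)\chi\varphi\|\le C\eta$, and Fourier inversion gives
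$$|\varphi(\mathbf r_0)|^2\le C\eta^2\int\frac{d^2p}{(\frac12p^2+\Phi(\mathbf r_0))^2+\eta^2}\le C\eta .$$
Taking the supremum over $\varphi$ proves the first bound.

If $\eta\le Ck^2$, the mean of $(r-2R)_+$ in $\varphi$ is at most $\eta+\max F\le CR$. At least half of $|\varphi|^2$ then lies in a fixed disk of radius $CR$, and the second bound follows from the first. In particular, the density of the sea obeys $\rho_P\le Ck^2$, and $\operatorname{tr}P\le CN$.

Direct calculation with the coherent states gives
$$h=\int\big(\tfrac12p^2+\Phi(\mathbf z)-c_\chi\big)|\mathbf z,\mathbf p\rangle\langle\mathbf z,\mathbf p|\,d\Gamma+\Phi-\Phi*\chi^2 .$$
We have $\|F-F*\chi^2\|_1\le\|\nabla F\|_1\le Ck^4$, and $(r-2R)_+$ is Lipschitz. The last two terms therefore contribute $O(N)$ to $\operatorname{tr}hP$. Bounding the integral by its negative part, and using $\int F\rho_0=2K_0$, we find
$$\operatorname{tr}hP\ge-K_0-CN,\qquad\operatorname{tr}h\gamma_c\le-K_0+CN.\tag{16}$$

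Next we split the electron field as $\psi(x)=a(x)+b^\dagger(x)$. Here $a$ annihilates particles in the range of $Q$, and $b$ annihilates holes in the range of $P$. Note that $\|b(x)\|\le Ck$. For an $N$-electron state $\Psi$ with density matrix $\gamma$ and density $\rho$, let
$$\nu(x)=\|a(x)\Psi\|^2+\|b(x)\Psi\|^2,\qquad X=\operatorname{tr}h(\gamma-P),\qquad Y=X+N.$$
The excitation energy $X\ge0$ is the sum of $|h|$ over all particles and holes. Thus $\int\nu\le\operatorname{tr}\Pi_\eta+X/\eta$. The choices $\eta=k$ and $\eta=k\ell$ give
$$k\int\nu\le CY,\qquad k\int\nu\le C\ell N+X/\ell.\tag{17}$$
We also claim that, for some function $\beta\geq 0$,
$$\|\nu\|_2^2\le CY,\qquad\|a(x)b(y)\Psi\|\le\beta(x)+\beta(y),\qquad\|\beta\|_2^2\le C\ell Y.\tag{18}$$

The first bound follows from Rumin's argument [15]. Define $\nu_\eta$ like $\nu$, but with only the levels $|h|>\eta$. Then $X=\int_0^\infty d\eta\int\nu_\eta$, and (15) gives $\sqrt\nu\le\sqrt{\nu_\eta}+\sqrt{C\eta}$ for $\eta\ge k$. Wherever $\nu\ge8Ck$, it follows that $\nu_\eta\ge\nu/4$ for $k\le\eta\le\nu/4C$. That region therefore contributes at most $32CX$ to $\int\nu^2$. The remaining region contributes at most $8Ck\int\nu$, which is bounded by (17).

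For the other two bounds, divide the levels into shells. Shell $0$ is $|h|\le k$, and shell $j$ is $2^{j-1}k<|h|\le2^jk$, up to the first $j$ with $2^jk\ge\max F$. All higher levels form one last shell, which contains no holes. There are $O(\ell)$ shells, and in an obvious notation
$$a(x)b(y)=\sum_j\big[a_j(x)b_{\le j}(y)+a_{<j}(x)b_j(y)\big].$$
In each term, let the operator with index $j$ act first on $\Psi$. By (15), the other has norm at most $C(2^jk)^{1/2}$. We may therefore take
$$\beta=C\sum_j(2^jk)^{1/2}\big(\|a_j\Psi\|+\|b_j\Psi\|\big).$$
The Schwarz inequality gives $\|\beta\|_2^2\le C\ell(X+k\int\nu)$, which proves (18).

Inserting $\psi=a+b^\dagger$ in $\gamma$ now shows that
$$|\gamma(x,y)-P(x,y)|\le\tfrac12[\nu(x)+\nu(y)]+2[\beta(x)+\beta(y)],\qquad\|\rho-\rho_P\|_2^2\le C\ell Y.\tag{19}$$

We now decompose the interaction. Split
$$\frac1r=\frac2{\sqrt\pi}\int_0^\infty e^{-\lambda^2r^2}d\lambda=w+v_1+v_2+u$$
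at $\lambda=\ell^2$, $k$ and $k^2$, and put $v=v_1+v_2$. Each piece is nonnegative and positive definite. Gaussian integration gives
$$w(0)\le C\ell^2,\quad v_1(0)\le Ck,\quad\|v\|_1\le\frac C{\ell^2},\quad\|v_2\|_1\le\frac Ck,\quad\|u\|_1\le\frac C{k^2},\quad\|v\|_2^2\le C\ell .$$

Let $U_v$ be the interaction with pair potential $v$. Put $J(x,y)=v(x-y)P(x,y)$ and $E_x=\frac12\operatorname{tr}JP$. Introduce the operators $d=a^\dagger a-b^\dagger b$, $\Lambda=ba$ and $G=d+2\Lambda$, so that $\psi^\dagger\psi=\rho_P+d+\Lambda+\Lambda^\dagger$. Wick's theorem with respect to $P$ gives the identity
$$\begin{aligned}\langle U_v\rangle={}&D_v(\rho)-E_x-D_v(\rho-\rho_P)-\operatorname{tr}J(\gamma-P)\\&+\iint v(x-y)\Big[\tfrac12\langle{:}G^\dagger(x)G(y){:}\rangle-\langle\Lambda^\dagger(x)\Lambda(y)\rangle+\operatorname{Re}\langle\Lambda(x)\Lambda(y)\rangle\Big].\end{aligned}\tag{20}$$
We estimate the last five terms in turn.

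By (18), (19) and Young's inequality, both $D_v(\rho-\rho_P)$ and the $\Lambda^\dagger\Lambda$ term are at most $C\|v\|_1\ell Y\le CY/\ell$ in magnitude.

For the exchange term, note that $\int|J(x,y)|\,dy\le\|v\|_2\,\rho_P(x)^{1/2}$, and that this function has $L^2$ norm at most $C\sqrt{\ell N}$. Equations (18) and (19) then give
$$|\operatorname{tr}J(\gamma-P)|\le C\ell\sqrt{NY}.\tag{21}$$
By concavity of the square root, (21) also holds for mixed states.

For the $\Lambda\Lambda$ term, put $M_x=\int v(x-y)\Lambda(y)\,dy$. A singular-value decomposition brings this operator to the form $\sum_js_jb_ja_j$ in orthonormal modes. Hence
$$[M_x,M_x^\dagger]\le\sum_js_j^2\le\int v(x-y)^2\rho_P(y)\,dy .$$
It follows that $\int\|M_x^\dagger\Psi\|^2dx\le C\|v\|_1^2\|\beta\|_2^2+C\ell N$, and so
$$\Big|\int\langle M_x^\dagger\Psi,\Lambda(x)\Psi\rangle\,dx\Big|\le C\big(Y/\ell+\ell\sqrt{NY}\big).$$

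In the $G^\dagger G$ term we treat $v_1$ and $v_2$ differently. The normal ordering matters only in the product $dd$:
$${:}G^\dagger(x)G(y){:}=G^\dagger(x)G(y)-Q(x,y)a^\dagger(x)a(y)-P(y,x)b^\dagger(x)b(y).$$
Integrated against the positive definite $v_1$, the first term is nonnegative. The kernel $v_1(x-y)Q(x,y)$ is $v_1(0)$ times an average of the projections $e^{i\mathbf q\cdot\mathbf r}Qe^{-i\mathbf q\cdot\mathbf r}$, and likewise for $P$. The other two terms therefore cost at most $v_1(0)\int\nu$.

For $v_2$ we argue pointwise, using $\|b\|\le Ck$. In $\langle{:}G^\dagger(x)G(y){:}\rangle$, the term with four particle operators is $Z^2$, where $Z=\|a(x)a(y)\Psi\|$. The terms with three are bounded by $CkZ[\nu(x)+\nu(y)]^{1/2}$. All others are bounded by $Ck^2[\nu(x)+\nu(y)]$. Completing the square in $Z$ shows that the sum is at least $-Ck^2[\nu(x)+\nu(y)]$. Since $k^2\|v_2\|_1\le Ck$, the entire $G^\dagger G$ term is at least $-Ck\int\nu$.

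We now collect these estimates, use the second bound in (17), apply (12) to $w$, and drop $u$. The result is
$$\langle U\rangle\ge D_{w+v}(\rho)-E_x-C\big(Y/\ell+\ell\sqrt{NY}+\ell^2N\big).\tag{22}$$
For the kinetic energy, $\langle K\rangle=\operatorname{tr}hP+X-\int\Phi\rho$ and (16) give
$$\langle K\rangle\ge K_0+X+\int F(\rho-\rho_0)-\int(r-2R)_+\rho-CN.\tag{23}$$
We combine (22) and (23) with (11), applied to $w+v$, whose error term is $O(N)$. For $r\ge2R$ we have $\zeta\ge\frac14\omega_0^2r^2$, so $\int\zeta\rho$ absorbs $t\int(r-2R)_+\rho$.

It remains to bound $t\int F(\rho-\rho_0)+D_{w+v}(\rho-\rho_0)$ from below. The Fourier transform of $(1-r^2)_+^{1/2}$ is $2\pi(\sin q-q\cos q)/q^3$. By scaling,
$$\int q\,|\hat F|^2d^2q\le Ck^4R\le CN .$$
For $q\le k^2$, the transform of $w+v$ is $(2\pi/q)\operatorname{erfc}(q/2k^2)\ge c/q$. Completing the square shows that these wave numbers cost at most $CN$.

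The part of $F$ with $q>k^2$ has $L^2$ norm at most $C\sqrt N/k$, while (19) gives $\|\rho-\rho_0\|_2\le C(\sqrt{\ell Y}+k\sqrt N)$. This part therefore costs at most $C\ell\sqrt{NY}$. Altogether,
$$\langle H_t\rangle\ge E_0-E_x+tK_0+tX-C\big(Y/\ell+\ell\sqrt{NY}+\ell^2N\big).$$
For large $N$ the term $tX$ absorbs the dependence of the error on $X$, and what remains is $O(\ell^2N)$.

The matching upper bound comes from (13). By (16), the trial state has $X\le CN$. Since $1/r\ge v\ge0$, convexity and (21) show that its exchange integral is at least
$$\tfrac12\iint v\,|\gamma_c|^2\ge E_x+\operatorname{tr}J(\gamma_c-P)\ge E_x-C\ell N .$$
We have thus proved
$$E(t)=E_0-E_x+tK_0+O(N\ln^2N).\tag{24}$$
Because $E\asymp N^{5/3}$, this is (9) with $\mathcal A=E_0-E_x$ and $\mathcal B=K_0$. The proofs of (i) and (ii) are complete.

Finally, let $\alpha=1$ and $\omega_c=0$. The cubic sum rule [5,7] states that $\sum_nf_n\omega_n^2=3\omega_0^2+\langle K\rangle/\langle I\rangle$. By (10),
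$$\langle K\rangle=K_0+O(N\ln^2N),\qquad K_0=\frac{9N^2}{16R^2}.$$
Equation (6) gives $3\omega_0^2\langle I\rangle=E+\langle K\rangle$. With (14) and $E_0=\frac35\omega_0^2NR^2$, this yields $\langle I\rangle=\frac15NR^2[1+O(N^{-1/3})]$. Substituting $N/R^3=4\omega_0^2/3\pi$ gives the first part of (5). The second follows from
$$\sum_nf_n(\omega_n^2-\omega_{\rm cl}^2)\le\sigma^2+2\omega_{\rm cl}\,\sigma .$$

Three questions remain open. First, we have not shown that the linear-response bound (3) holds at each individual confinement strength, although the finite-amplitude bound (4) does. Second, the lower bound in (5) concerns the shift and the width together, so the true damping may be slower than $a_B/R$. Third, we do not claim that the logarithm, or the exponents for $\alpha\ne1$, are optimal.

---

[1] M. R. Geller and G. Vignale, arXiv:cond-mat/9506085.

[2] N. F. Johnson and L. Quiroga, Phys. Rev. Lett. **74**, 4277 (1995).

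[3] V. A. Schweigert and F. M. Peeters, Phys. Rev. B **51**, 7700 (1995); C. Henning *et al.*, arXiv:0803.4403.

[4] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[5] S. Sinha, arXiv:cond-mat/9912079.

[6] C. R. McDonald *et al.*, Phys. Rev. Lett. **111**, 256801 (2013).

[7] J. W. Abraham, M. Bonitz, C. McDonald, G. Orlando, and T. Brabec, arXiv:1311.5371.

[8] O. Bohigas, A. M. Lane, and J. Martorell, Phys. Rep. **51**, 267 (1979).

[9] See, for example, S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[10] S.-S. Byun, P. J. Forrester, S. N. Majumdar, and G. Schehr, arXiv:2602.03047, the purely quadratic case with $d=2$ and $s=\alpha$, and references therein. For the leading-order energy of large Coulomb dots, see E. H. Lieb, J. P. Solovej, and J. Yngvason, Phys. Rev. B **51**, 10646 (1995).

[11] E. H. Lieb, Phys. Rev. Lett. **46**, 457 (1981).

[12] V. Bach, Commun. Math. Phys. **147**, 527 (1992); G. M. Graf and J. P. Solovej, Rev. Math. Phys. **6**, 977 (1994).

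[13] C. Hainzl, M. Porta, and F. Rexze, Commun. Math. Phys. **374**, 485 (2020).

[14] G. Casadei and S. Lill, arXiv:2601.00750; *The Gell-Mann–Brueckner formula through constant order for Coulomb jellium in the thermodynamic limit*, arXiv:2612.34140.

[15] M. Rumin, Duke Math. J. **160**, 567 (2011). For its use relative to a Fermi sea, see R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Duke Math. J. **162**, 435 (2013).
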